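\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\PG{\mathrm{PG}}
\def\GL{\mathrm{GL}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Nearly scattered $\F_2$-linear sets and\\ the classification of translation KM-arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\F_2$-linear set of rank $h$ in $\PG(1,2^h)$ misses at least two points of the line. Payne's classification of translation hyperovals describes the sets missing exactly two.

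We show that a set missing more than two points, but at most $2^{h-10}$, is defined by a subspace that is almost linear over an intermediate field. This gives a gap at the upper end of the direction problem for additive functions: for $h\ge 20$, such a set misses at least $2^{h/2}$ points, which is sharp for even $h$, and for prime $h$ it does not exist. We then classify, for every $h$, the $\F_2$-linear clubs of rank $h$ in $\PG(1,2^h)$, and with them the translation KM-arcs in $\PG(2,2^h)$.
\end{abstract}

\section{Sets and their weights}
\subsection{Linear sets}

Let $U$ be a $k$-dimensional $\F_q$-subspace of $\F_{q^h}^2$. The points $\langle u\rangle$ of $\PG(1,q^h)$ with $u\in U\setminus\{0\}$ form the \emph{$\F_q$-linear set} $L_U$ of \emph{rank} $k$. The \emph{weight} of a point $P$ is $w(P)=\dim_{\F_q}(U\cap P)$, and $L_U$ is \emph{scattered} if no point has weight larger than one.

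Restrictions on the weights can force a subfield to appear. For rank $h$, the direction theorem of Ball, Blokhuis, Brouwer, Storme and Sz\H{o}nyi \cite{ball,bbbss} shows that $U$ is linear over a larger field when no point has weight one. Jena and Van de Voorde \cite{jena} introduced the geometric field of linearity to extend this statement to smaller rank, and proved it for a class of sets that turn out to be clubs or sublines over a larger field. Csajb\'ok, Marino and Pepe \cite{cmp} proved it for all $q\ge h$; see \cite{fewweight} for recent refinements.

This paper deals with the opposite situation, in which almost all points have weight one. We take $q=2$ and rank $h$ throughout, and write $F=\F_{2^h}$. The trace from $F$ to a subfield $\F_{2^e}$ is $\Tr_e$, and $\Tr=\Tr_1$.

\subsection{The points missed by a linear set}

Let $m(U)$ be the number of points of $\PG(1,2^h)$ outside $L_U$. Counting the non-zero vectors of $U$ gives
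\begin{equation}\label{count}
m(U)=2+\sum_{P\in L_U}\left(2^{w(P)}-2\right).
\end{equation}
So $m(U)$ is even, and equals $2$ precisely when $L_U$ is scattered. After moving a missed point to $\langle(0,1)\rangle$, we have
$$U=U_f=\{(x,f(x))\mid x\in F\}$$
for an additive map $f$. This map determines $2^h+1-m(U)$ directions, and $f(x)+\tau x$ is a permutation for exactly $m(U)-1$ values of $\tau\in F$.

The scattered case is the classification of translation hyperovals.

\begin{result}[Payne \cite{payne}]\label{payne}
The set $L_{U_f}$ is scattered if and only if $f(x)=ax^{2^k}+bx$ with $a\ne0$ and $\gcd(k,h)=1$, or $h=1$.
\end{result}

How close to scattered can any other set be? Linear sets with few points of weight at least two were studied in \cite{fat} when the degree of $f$ is small compared to the field, and all weight distributions for $h=5$ were found in \cite{five}. We will make no assumption on the degree of $f$.

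\subsection{Clubs and KM-arcs}

For $2\le i<h$, an \emph{$i$-club} is a linear set in which one point, the \emph{head}, has weight $i$ and the remaining points have weight one. By \eqref{count}, an $i$-club of rank $h$ misses $2^i$ points.

\begin{example}\label{clubs}
The following maps $f$ define clubs with head $\langle(1,0)\rangle$, provided that the stated value of $i$ satisfies $2\le i<h$. Here $e\mid h$ and $\gcd(k,e)=1$.
\begin{itemize}
\item[(i)] $f(x)=\Tr_e(x)^{2^k}$, with $i=h-e$;
\item[(ii)] $f(x)=\Tr_e(x)+\Tr_e(x)^{2^k}$, with $i=h-e+1$;
\item[(iii)] $f(x)=\Tr(x)+\alpha\Tr((1+\alpha)x)$, where $\alpha^4\ne\alpha$, with $i=h-2$.
\end{itemize}
\end{example}

A \emph{KM-arc of type $t$} in $\PG(2,2^h)$ is a set of $2^h+t$ points meeting every line in $0$, $2$ or $t$ points. Korchm\'aros and Mazzocca \cite{km} introduced these sets as a generalisation of hyperovals. A KM-arc is a \emph{translation} KM-arc if, for some line $\ell$, a group of elations with axis $\ell$ preserves it and is transitive on its points off $\ell$.

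\begin{result}[De Boeck and Van de Voorde \cite{view}]\label{kmclub}
For $2\le i<h$, the translation KM-arcs of type $2^i$ are, up to projectivities, the following sets: a subspace $U$ of the affine plane $F^2$ for which $L_U$ is an $i$-club of rank $h$, together with the points at infinity outside $L_U$.
\end{result}

The arcs belonging to (i), (ii) and (iii) are found in \cite{km}, \cite{gw} and \cite{view}, respectively. The cases $i=h-1$ and $i=h-2$ are understood \cite{view,clubsappl}, and there is no $2$-club for $h=5$ \cite{five}. To our knowledge, it was not known in general for which pairs $(i,h)$ a club exists.

We prove the following two theorems.

\begin{mtheorem}\label{main1}
Let $L_U$ be an $\F_2$-linear set of rank $h$ in $\PG(1,2^h)$ with $2<m(U)\le 2^{h-10}$. Then there are a divisor $e$ of $h$, $1<e<h$, and an $\F_{2^e}$-subspace $W$ of $F^2$ such that one of $U$ and $W$ is contained in the other, with $\F_2$-codimension at most $e$. Moreover,
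\begin{equation}\label{bound}
m(U)\ge 2+\frac{2^e-2}{2^e-1}\left(2^{h-e}-1\right).
\end{equation}
\end{mtheorem}

Example \ref{clubs}(i) misses $2^{h-e}$ points, so \eqref{bound} is close to best possible for every $e$. For prime $h$, the theorem says that a set which is not scattered misses more than $2^{h-10}$ points. For all $h\ge20$ it gives the bound $2^{h/2}$ (Corollary \ref{sqrt}).

\begin{mtheorem}\label{main2}
Let $2\le i<h$. If $L_U$ is an $\F_2$-linear $i$-club of rank $h$ in $\PG(1,2^h)$, then $U$ is $\GL(2,2^h)$-equivalent to $U_f$ for one of the maps in Example \ref{clubs}. In particular, a translation KM-arc of type $2^i$ in $\PG(2,2^h)$ exists if and only if
$$(h-i)\mid h,\qquad (h-i+1)\mid h,\qquad\text{or}\qquad i=h-2.$$
\end{mtheorem}

\section{Linear sets as determinants}
\subsection{The Dickson matrix}

The \emph{Dickson matrix} of $f(x)=\sum_{k=0}^{h-1}c_kx^{2^k}$ is the matrix $A$ with entries $A_{jk}=c_{k-j}^{2^j}$, indexed by $\Z_h$. It is similar over $F$ to a matrix of the $\F_2$-linear map $f$. Its principal minors are a known tool for studying $L_{U_f}$; see \cite{csajbok,pepe}.

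For $\tau\in F$, put $\bar\tau=(\tau,\tau^2,\ldots,\tau^{2^{h-1}})$. The weight of $\langle(1,\tau)\rangle$ is the corank of $A+\diag(\bar\tau)$. The matrix $A^T$ belongs to the adjoint $\hat f$ of $f$ with respect to the trace form. Hence $U_f$ and $U_{\hat f}$ give the same weight to every point. They are orthogonal complements with respect to the form $\Tr(xy'+x'y)$ on $F^2$.

A polynomial is \emph{multiaffine} if it has degree at most one in each variable. We will often use that the substitution $t_j=s^{2^j}$ sends distinct multiaffine monomials to distinct powers of $s$. In particular, a multiaffine polynomial in $t=(t_0,\ldots,t_{h-1})$ is determined by its values at the points $\bar\tau$.

\begin{lemma}\label{chi}
Let $D=\{\tau\in F\mid\langle(1,\tau)\rangle\notin L_{U_f}\}$. Then
$$\chi(t):=\det(A+\diag(t))=1+\sum_{d\in D}\prod_{j=0}^{h-1}\left(t_j+d^{2^j}\right).$$
\end{lemma}
\begin{proof}
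Both sides are multiaffine. At $t=\bar\tau$, the left side is the determinant of an $\F_2$-linear map, so it is $1$ if $\tau\in D$ and $0$ otherwise. The right side is $1+\sum_d(\tau+d)^{2^h-1}$, which has the same values because $|D|=m(U_f)-1$ is odd.
\end{proof}

\subsection{Cuts and subfields}

For $X\subseteq\Z_h$, let $\rho(X)$ be the rank of the submatrix $A[X,X^c]$ with rows in $X$ and columns outside $X$. The functions $x^{2^j}$ and $f(x)^{2^j}$, $j\in X$, span an $F$-space of dimension $|X|+\rho(X)$. It follows that $\rho$ is submodular. It is also invariant under translations of $\Z_h$.

\begin{definition}
A \emph{cut} of $A$ is a set $X$ with $2\le|X|\le h-2$ and $\rho(X)\le1$.
\end{definition}

No condition is imposed on $\rho(X^c)$. Recall that $A$ is \emph{irreducible} if $\rho(X)\ge1$ for every non-empty proper subset $X$. The next proof follows Hamidoune's method of atoms \cite{hamidoune}.

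\begin{lemma}\label{cut}
Suppose that $A$ is reducible or has a cut. Then one of the following holds:
\begin{itemize}
\item[(a)] $L_{U_f}$ is scattered;
\item[(b)] some point has weight at least $h-1$;
\item[(c)] for a divisor $e$ of $h$ with $1<e<h$, one of $U_f$ and $U_{\hat f}$ contains an $\F_{2^e}$-subspace of $\F_2$-dimension at least $h-e$.
\end{itemize}
\end{lemma}
\begin{proof}
The conclusion is unchanged if $A$ is replaced by $A^T$. We first show that (c) holds if $\rho(H)\le1$ or $\rho(H^c)\le1$ for a subgroup $H=e\Z_h$ with $e\mid h$ and $1<e<h$. We may assume that $\rho(H^c)\le1$. Write $f=\sum_{a=0}^{e-1}f_a$, where $f_a$ collects the terms $c_kx^{2^k}$ with $k\equiv a\pmod e$. The rows of $A[H^c,H]$ are the coefficient vectors of the $\F_{2^e}$-linear maps $f_a^{2^j}$ with $a\neq0$ and $j\equiv-a\pmod e$. If these are all zero, then $f$ is $\F_{2^e}$-linear. Otherwise they are multiples of one such map $g\neq0$, and $g^{2^e}$ is a multiple of $g$ as well. So $g$ takes at most $2^e$ values. On $\ker g$ we have $f=f_0$, and the graph of this restriction is the required subspace.

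If $A$ is reducible, the indices $k$ with $c_k\ne0$ generate a proper subgroup $H$, and $\rho(H)=0$. This gives (b) if $H=\{0\}$, and (c) otherwise.

Now let $A$ be irreducible. By submodularity,
\begin{equation}\label{uncross}
\rho(Y),\rho(Y')\le1,\quad Y\cap Y'\ne\emptyset,\quad Y\cup Y'\ne\Z_h\quad\Longrightarrow\quad \rho(Y\cap Y'),\rho(Y\cup Y')\le1.
\end{equation}
Choose $X$ of smallest size among the cuts of $A$ and $A^T$. We may assume that $X$ is a cut of $A$ and that $0\in X$. As $X^c$ is a cut of $A^T$, we have $|X|\le h/2$. By \eqref{uncross} and minimality, two different translates of $X$ share at most one element.

If $X$ is a subgroup, then (c) holds. Otherwise there is $a\in X$ with $X+a\ne X$. Any $g$ with $X+g=X$ satisfies $a,a+g\in X\cap(X+a)$, so $g=0$. Hence the non-zero differences of $X$ are distinct, and $h>|X|(|X|-1)$. Suppose that $X$ contains distinct non-zero elements $a,b$, and put $Y=(X+a)\cup(X+b)$. These two translates share $a+b$, and
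$$X\cap Y=\{a,b\},\qquad |X\cup Y|\le3|X|-3<h.$$
Two applications of \eqref{uncross} show that $\{a,b\}$ is a smaller cut, a contradiction.

So $X=\{0,k\}$. If $k$ generates a proper subgroup $H$, repeated use of \eqref{uncross} gives $\rho(H)\le1$, and (c) holds. Finally let $\gcd(k,h)=1$. The functions $x,f,x^{2^k},f^{2^k}$ are dependent over $F$, so the space $\langle x,f\rangle_F$ contains a non-zero $g$ together with $g^{2^k}$. If $g^{2^k}$ is a multiple of $g$, then $g$ takes at most two values, and (b) holds. If not, then $\langle x,f\rangle_F=\langle g,g^{2^k}\rangle_F$. In that case $U_f$ is equivalent to $\{(x,x^{2^k})\mid x\in F\}$, and (a) holds.
\end{proof}

\subsection{Minors in the absence of cuts}

We write $[I|J]$ for the determinant of $A+\diag(t)$ after \emph{deleting} the rows in $I$ and the columns in $J$. It is a multiaffine polynomial.

\begin{result}[Hartfiel and Loewy \cite{hl}; see also \cite{murota}]\label{konig}
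Consider an $n\times n$ matrix in which some entries are independent indeterminates and the others lie in a field. If it is singular, then it has a submatrix without indeterminates, with row set $I$ and column set $J$, whose rank is less than $|I|+|J|-n$.
\end{result}

\begin{lemma}\label{link}
If $A$ has no cut and $a,b,c,d\in\Z_h$ are distinct, then $[ab|cd]\ne0$.
\end{lemma}
\begin{proof}
Otherwise Result \ref{konig} gives disjoint sets $I,J$, with $a,b\notin I$ and $c,d\notin J$, such that $\rk A[I,J]<|I|+|J|-(h-2)$. Adding a row or a column preserves this inequality. So we may enlarge $I,J$ to a partition of $\Z_h$ with $c,d\in I$ and $a,b\in J$. Then $I$ is a cut.
\end{proof}

For $g=g_{00}+g_{10}t_u+g_{01}t_v+g_{11}t_ut_v$, with coefficients free of $t_u$ and $t_v$, put
$$\Delta_{uv}(g)=g_{00}g_{11}+g_{10}g_{01}.$$
If $g$ is multiaffine and $\Delta_{uv}(g)\ne0$, then $t_u$ and $t_v$ both occur in $g$, and they occur in the same irreducible factor. For $h\ge5$ and distinct $u,v\in\{0,1,2\}$, the Desnanot--Jacobi identity gives
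\begin{equation}\label{dj}
\Delta_{34}(\chi)=[3|4]\,[4|3],\qquad \Delta_{uv}([3|4])=[3u|4v]\,[3v|4u],
\end{equation}
and likewise with $3$ and $4$ interchanged.

We also need a polarised form of the first identity. Write $\chi=\sum\chi_{ab}t_3^at_4^b$. For a polynomial $g$, regarded as a polynomial in $t_0,t_1$, let $g^\sharp$ be the coefficient of $t_0t_1$ and let $g^\flat$ be the constant term.

\begin{lemma}\label{polar}
With $(g,g')$ running over the pairs $(\chi_{00},\chi_{11})$, $(\chi_{10},\chi_{01})$ and $([3|4],[4|3])$,
$$\sum\left(g^\sharp g'^\flat+g^\flat g'^\sharp\right)=[01|34]\,[34|01].$$
\end{lemma}
\begin{proof}
This is a polynomial identity in the entries of $A$, so we may take these to be indeterminates over $\F_2$. Put $\nu=[0134|0134]$. Write the Schur complement of $A+\diag(t)$ on the indices $0,1,3,4$ as
$$\begin{pmatrix}P+\diag(t_0,t_1)&B\\ C&R+\diag(t_3,t_4)\end{pmatrix}.$$
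The six coefficients marked $\sharp$ are $\nu\det R$, $\nu$, and $\nu$ times the four entries of $R$. The six marked $\flat$ are $\det P$ times the same expressions for $R'=R+CP^{-1}B$. The sum therefore equals
$$\nu^2\det P\,\det(R+R')=(\nu\det C)(\nu\det B)=[01|34]\,[34|01].\qedhere$$
\end{proof}

\section{Linear sets missing few points}

In Subsections \ref{extra} and \ref{factor} we assume that
$$m=m(U_f)\le2^{h-10}\quad\text{and}\quad A\text{ has no cut},$$
and we work towards a contradiction. Note that $h\ge11$. Adding a multiple of $x$ to $f$ changes only the diagonal of $A$, so we may assume that $0\in D$.

The idea is to replace all but five of the variables of $\chi$ by successive squares of one variable $s$. Since $m$ is small, the result is lacunary in $s$. As in Stepanov's method, a high power of $s$ can then be treated as a new variable $T$. This variable enters in the same way as $t_0$, and the resulting symmetry will force a cut.

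\subsection{An extra variable}\label{extra}

Let $s$ be an indeterminate, let $K$ be the algebraic closure of $F(s)$, and put $N=2^{h-5}$. For a polynomial $g$ in $t$, let $g^*\in K[t_0,\ldots,t_4]$ be the result of substituting
$$t_{5+j}=s^{2^j},\qquad 0\le j\le h-6.$$
For $d\in F$ we have $(s+d^{32})^{N-1}=(s^N+d)/(s+d^{32})$. Define
$$p=1+\sum_{d\in D}\frac{(T+d)(t_0+d)(t_1+d^2)(t_2+d^4)(t_3+d^8)(t_4+d^{16})}{s+d^{32}}\in K[T,t_0,\ldots,t_4].$$
By Lemma \ref{chi}, $p$ becomes $\chi^*$ at $T=s^N$. Write $p=\sum p_{ab}t_3^at_4^b$ and
$$\Delta=p_{00}p_{11}+p_{10}p_{01}\in K[T,t_0,t_1,t_2].$$
This polynomial has degree at most two in each variable and is symmetric in $T,t_0$. By \eqref{dj},
\begin{equation}\label{real}
\Delta|_{T=s^N}=[3|4]^*\,[4|3]^*.
\end{equation}

\begin{lemma}\label{irr}
Let $g$ be $[3|4]^*$ or $[4|3]^*$. Then $g$ is irreducible over $K$ and has degree one in each of $t_0,t_1,t_2$. Moreover, $\Delta_{12}(g)$ does not vanish at $t_0=s^N$.
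\end{lemma}
\begin{proof}
By \eqref{dj} and Lemma \ref{link}, each $\Delta_{uv}(g)$ is obtained by substitution from a product of two non-zero multiaffine polynomials. These remain non-zero after the substitution, also when it is extended by $t_0=s^{2^{h-5}}$.
\end{proof}

If $g\in K[T,t_0,t_1,t_2]$ is symmetric in $T,t_0$, then it is a polynomial in $T+t_0$ and $Tt_0$. So we can define $\tilde g(w,t_1,t_2)$ by $\tilde g(t_0^2,t_1,t_2)=g|_{T=t_0}$. We call $g$ \emph{admissible} if it is a $K[t_2]$-linear combination of
$$a_0=1,\quad a_1=T+t_0,\quad a_2=Tt_0+t_1,\quad a_3=(T+t_0)t_1,\quad a_4=Tt_0t_1.$$
Comparing coefficients, we see that a multiaffine $g$ is admissible if and only if $g$ is symmetric in $T,t_0$ and $\tilde g$ is symmetric in $w,t_1$. Since
$$(T+d)(t_0+d)(t_1+d^2)=a_0d^4+a_1d^3+a_2d^2+a_3d+a_4,$$
all four $p_{ab}$ are admissible. In particular $\tilde\Delta$ is symmetric in $w,t_1$.

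\begin{lemma}\label{noquadric}
No non-zero quadratic form over $K(t_2)$ vanishes at $(a_0,\ldots,a_4)$.
\end{lemma}
\begin{proof}
The elements $a_1,a_2,a_3$ are algebraically independent, and $a_1^2a_4+a_1a_2a_3+a_0a_3^2=0$. This cubic form is irreducible, so it divides every homogeneous relation.
\end{proof}

\begin{lemma}\label{nonsquare}
The coefficient of $t_1^2t_2$ in $\tilde\Delta(t_1,t_1,t_2)$ is non-zero.
\end{lemma}
\begin{proof}
Put $y_d=(t_1^2+d^4)(t_2+d^4)/(s+d^{32})$. Then
\begin{align*}
\tilde\Delta(t_1,t_1,t_2)&=\Big(1+\sum_d y_dd^{24}\Big)\sum_d y_d+\Big(\sum_d y_dd^{16}\Big)\Big(\sum_d y_dd^{8}\Big)\\
&=\sum_d y_d+\sum_{\{d,d'\}}y_dy_{d'}(d+d')^{24}.
\end{align*}
As $0\in D$, the residue at $s=0$ is
$$t_1^2t_2\Big(1+\sum_{d\ne0}(t_1^2+d^4)(t_2+d^4)d^{-8}\Big).$$
Here the coefficient of $t_1^2t_2$ is $1+(m-2)=1$, because $m$ is even.
\end{proof}

\subsection{Finding a cut}\label{factor}

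\begin{lemma}\label{split}
We have $\Delta=MM'$ for irreducible multiaffine $M,M'\in K[T,t_0,t_1,t_2]$ which become $[3|4]^*$ and $[4|3]^*$ at $T=s^N$.
\end{lemma}
\begin{proof}
Consider the space $\mathbb P^8$ of polynomials in two variables that have degree at most two in each. The products of two multiaffine polynomials form a closed subvariety $\mathcal V$. It is the image of a finite morphism from $\mathbb P^3\times\mathbb P^3$, given by forms of bidegree $(1,1)$ and of degree at least two onto its image. Hence $\deg\mathcal V\le\frac12\binom63=10$. A projective variety is cut out, as a set, by forms whose degree is at most its own degree. So $\mathcal V$ is the zero set of forms $\Theta$ over $\overline{\F}_2$ of degree at most $10$.

Let $\Pi=\prod_{d\in D}(s+d^{32})$. Regard $\Pi^2\Delta$ as a polynomial in $t_1,t_2$. Its nine coefficients lie in $F[s,T,t_0]$ and have degree at most $2(m-1)$ in $s$. Evaluating a form $\Theta$ at them gives a polynomial whose degree in $s$ is at most $20(m-1)<N$. By \eqref{real}, this polynomial vanishes at $T=s^N$. That substitution sends the monomials $s^aT^b$ with $a<N$ to distinct powers of $s$, so the polynomial is zero. It follows that, over the algebraic closure of $K(T,t_0)$, the polynomial $\Delta$ is a product of two multiaffine polynomials in $t_1,t_2$. The same argument applies to the pair $t_0,t_2$, and by symmetry the conclusion holds for the pair $T,t_2$ as well.

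Now view $\Delta$ as a polynomial in $t_2$ over $E=K(T,t_0,t_1)$. It is quadratic by \eqref{real} and Lemma \ref{irr}, and separable by Lemma \ref{nonsquare}. Its splitting field is thus given by an Artin--Schreier class in $E/\{u^2+u\mid u\in E\}$. We have just seen that this splitting field lies in $\overline{K(T,t_0)}(t_1)$. By Galois theory it comes from an extension of $K(T,t_0)$, so the class has a representative $\theta_1(T,t_0)$. In the same way it has representatives $\theta_2(T,t_1)$ and $\theta_3(t_0,t_1)$.

In the relation $\theta_1+\theta_2=u^2+u$, specialise $t_1$ to a general element of $K$. This gives a representative $\theta_4(T)$. Specialising $T$ in the relation between $\theta_3$ and $\theta_4$ gives a representative in $K$. Since $K$ is algebraically closed, the class is trivial.

By Gauss's lemma, $\Delta=\gamma MM'$, where $\gamma\in K[T,t_0,t_1]$ and $M,M'$ are irreducible of degree one in $t_2$. The polynomial \eqref{real} has degree two in each of $t_0,t_1,t_2$, so no factor loses degree in these variables at $T=s^N$. By Lemma \ref{irr} and unique factorisation, $\gamma\in K[T]$, and $M,M'$ specialise to multiples of the two minors. In particular they have degree one in $t_0$ and $t_1$.

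Interchanging $T$ and $t_0$ fixes $\gamma$ and permutes $M,M'$, up to scalars. Hence $\gamma$ is constant, and $M,M'$ have degree one in $T$. It remains to order and rescale them.
\end{proof}

\begin{lemma}\label{adm}
The polynomials $M$ and $M'$ are admissible.
\end{lemma}
\begin{proof}
In characteristic two, an involution that fixes a polynomial up to a scalar fixes it exactly. So interchanging $T$ and $t_0$ either fixes both $M$ and $M'$, or maps $M$ to a multiple of $M'$. In the second case $\Delta|_{T=t_0}$ is a square and contains no odd power of $t_2$, against Lemma \ref{nonsquare}. Thus $M$ and $M'$ are symmetric in $T,t_0$, and $\tilde\Delta=\tilde M\tilde M'$ with $\tilde M,\tilde M'$ multiaffine.

Putting $w=s^{2N}$ amounts to putting $T=t_0=s^N$. The last part of Lemma \ref{irr} therefore shows that $\Delta_{12}(\tilde M)$ and $\Delta_{12}(\tilde M')$ are non-zero. So each of $\tilde M,\tilde M'$ has an irreducible factor containing both $t_1$ and $t_2$, and any other factor involves only $w$. In particular, $\tilde\Delta$ has no factor involving only $t_1$. By symmetry it has no factor involving only $w$, so $\tilde M$ and $\tilde M'$ are irreducible.

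If interchanging $w$ and $t_1$ mapped $\tilde M$ to a multiple of $\tilde M'$, then $\tilde\Delta(t_1,t_1,t_2)$ would be a square, again against Lemma \ref{nonsquare}. Hence both are symmetric in $w,t_1$.
\end{proof}

\begin{proposition}\label{hascut}
If $m(U_f)\le2^{h-10}$, then $A$ has a cut.
\end{proposition}
\begin{proof}
Suppose not. By Lemma \ref{adm}, all six polynomials in the identity
$$p_{00}p_{11}+p_{10}p_{01}+MM'=0$$
are linear forms in $a=(a_0,\ldots,a_4)$ over $K[t_2]$. The left side is then $Q(a)$ for a quadratic form $Q$, and Lemma \ref{noquadric} shows that $Q$ is the zero form.

Put $T=s^N$. The six polynomials become $\chi_{ab}^*$, $[3|4]^*$ and $[4|3]^*$. Their coefficients marked $\sharp$ and $\flat$ are the values of the six linear forms at the vectors $a^\sharp$ and $a^\flat$. By Lemma \ref{polar},
$$[01|34]^*\,[34|01]^*=Q(a^\sharp+a^\flat)+Q(a^\sharp)+Q(a^\flat)=0.$$
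But $[01|34]$ and $[34|01]$ are non-zero by Lemma \ref{link}. They are multiaffine, so they remain non-zero after the substitution. This is a contradiction.
\end{proof}

\subsection{The proof of the first main theorem}

\begin{proof}[Proof of Main Theorem \ref{main1}]
We may take $U=U_f$. By Proposition \ref{hascut}, Lemma \ref{cut} applies. Case (a) gives $m(U)=2$, and case (b) gives $m(U)\ge2^{h-1}$ by \eqref{count}. So $U$ or $U^\perp=U_{\hat f}$ contains an $\F_{2^e}$-subspace $W_0$ of dimension at least $h-e$. We take $W=W_0$ in the first case and $W=W_0^\perp$ in the second.

If $P\in L_{W_0}$ has weight $v$ with respect to $W_0$, then $w(P)\ge v\ge e$. Hence
$$2^{w(P)}-2\ge\frac{2^e-2}{2^e-1}\,(2^v-1).$$
The numbers $2^v-1$ add up to $|W_0|-1$, so \eqref{bound} follows from \eqref{count}.
\end{proof}

\section{Clubs}

Let $L_U$ be an $i$-club of rank $h$, and put $r=h-i$. Choose coordinates so that $U=U_f$ and the head is $\langle(1,0)\rangle$. Let
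$$S=\ker f,\qquad R=f(F),\qquad R'=S^\perp=\hat f(F),$$
where $\perp$ now refers to the trace form on $F$. Both $R$ and $R'$ have dimension $r$. We write $R/R$ for the set of quotients of non-zero elements of $R$.

\subsection{Finding a subfield}

\begin{lemma}\label{ratio}
$R/R=R'/R'$.
\end{lemma}
\begin{proof}
Let $\lambda\in F\setminus\F_2$. A non-zero vector of $U\cap\lambda U$ determines a point of weight at least two, so $U\cap\lambda U=(S\cap\lambda S)\times\{0\}$. This space has dimension $h-\dim(R'+\lambda R')$. Since $U+\lambda U\subseteq F\times(R+\lambda R)$, we obtain $\dim(R'+\lambda R')\le\dim(R+\lambda R)$. Hence $|R\cap\lambda R|\le|R'\cap\lambda R'|$, which also holds for $\lambda=1$. Finally,
$$\sum_{\lambda\ne0}\big(|R\cap\lambda R|-1\big)=(2^r-1)^2=\sum_{\lambda\ne0}\big(|R'\cap\lambda R'|-1\big),$$
so equality holds for every $\lambda$.
\end{proof}

We use three known results. The second was applied to subspaces defining the same linear set by Pepe \cite{pepe}.

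\begin{result}[{\cite[Chapter 13]{ms}}]\label{rm}
If a Boolean function on $\F_2^h$ has degree at most $r$ and its support has size $2^{h-r}$, then its support is an affine subspace.
\end{result}

\begin{result}[Loewy \cite{loewy}]\label{loewy}
Let $A$ be an irreducible $h\times h$ matrix over a field, $h\ge4$. Suppose that whenever $2\le|X|\le h-2$, one of $A[X,X^c]$ and $A[X^c,X]$ has rank at least two. Then every matrix with the same corresponding principal minors as $A$ equals $\Lambda A\Lambda^{-1}$ or $\Lambda A^T\Lambda^{-1}$ for an invertible diagonal matrix $\Lambda$.
\end{result}

\begin{result}[Hou, Leung and Xiang \cite{hlx}]\label{kneser}
Let $B,C$ be non-zero $\F_2$-subspaces of $F$, let $BC$ be the span of their products, and let $H$ be the largest subfield over which $BC$ is a vector space. Then $\dim BC\ge\dim B+\dim C-\dim H$.
\end{result}

\begin{proposition}\label{primitive}
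If $R/R$ generates the field $F$, then $r\le2$.
\end{proposition}
\begin{proof}
Suppose that $r\ge3$, so that $h\ge5$.

\emph{Step 1: $A$ is irreducible and has no cut.} Cases (a) and (b) of Lemma \ref{cut} do not hold. In case (c), all points of the $\F_{2^e}$-subspace have weight at least two, so this subspace lies in the head. Then $\ker f$ or $\ker\hat f$ contains an $\F_{2^e}$-subspace of codimension at most $e$ in $F$. Hence $R'$ or $R$ lies in a multiple of $\F_{2^e}$. By Lemma \ref{ratio}, $R/R\subseteq\F_{2^e}$, a contradiction.

\emph{Step 2: the club is invariant under $2^i$ elations.} Let $G=\{\tau\in F\mid\langle(\tau,1)\rangle\notin L_U\}$. This set has size $2^i$ and contains $0$. As in Lemma \ref{chi}, its indicator function is obtained by evaluating
$$\det(I+\diag(t)A)=\sum_{X\subseteq\Z_h}\det A[X,X]\prod_{j\in X}t_j$$
at $t=\bar\tau$. Since $A$ has rank $r$, this Boolean function has degree at most $r$. By Result \ref{rm}, $G$ is an $\F_2$-subspace.

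For $d\in G$, the map $(x,y)\mapsto(x+dy,y)$ sends $U$ to the graph of a map with Dickson matrix $A_d=A(I+\diag(\bar d)A)^{-1}$. The set corresponding to $G$ for this graph is $G+d=G$. A multiaffine polynomial is determined by its values at the points $\bar\tau$, so $A_d$ and $A$ have the same principal minors.

\emph{Step 3: at least half of these maps fix $U$.} Let $\Gamma=\{(v,Av)\mid v\in F^h\}$ and $\sigma_d(v,v')=(v+\diag(\bar d)v',v')$, so that $\sigma_d\Gamma$ is the graph of $A_d$. An invertible diagonal matrix acts by $\Lambda(v,v')=(\Lambda v,\Lambda v')$. This action commutes with every $\sigma_d$, and $\Lambda\Gamma$ is the graph of $\Lambda A\Lambda^{-1}$.

Let $G_0$ be the subgroup of those $d\in G$ for which $\sigma_d\Gamma=\Lambda\Gamma$ for some $\Lambda$. If $d,d'\in G\setminus G_0$, then by Result \ref{loewy} both $A_d$ and $A_{d'}$ are diagonally similar to $A^T$, so $d+d'\in G_0$. Thus $G_0$ has index at most two in $G$.

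Let $d\in G_0$. Since $\sigma_d^2=1$, we have $\Lambda^2\Gamma=\Gamma$, which means that $\Lambda^2$ commutes with $A$. As $A$ is irreducible, $\Lambda^2$ is scalar. In characteristic two, $\Lambda$ is then scalar too, so $A_d=A$. Therefore $(x,y)\mapsto(x+dy,y)$ fixes $U$, and $dR\subseteq S$.

\emph{Step 4: a small product.} By Step 3, $RR'\subseteq G_0^\perp$, so $\dim RR'\le r+1<h$. Let $H=\F_{2^e}$ be the largest subfield over which $RR'$ is a vector space. It is a proper subfield, so $R$ is not contained in a multiple of $H$, and $\dim HR\ge2e$. Result \ref{kneser}, applied to $HR$ and $HR'$, gives
$$r+1\ge\dim HR+\dim HR'-e\ge r+e.$$
Hence $e=1$. The first inequality now reads $r+1\ge2r-1$, which contradicts $r\ge3$.
\end{proof}

\subsection{The proof of the second main theorem}

\begin{proof}[Proof of Main Theorem \ref{main2}]
Let $\F_{2^e}$ be the field generated by $R/R=R'/R'$. After scaling the two coordinates, $R$ and $R'$ lie in $\F_{2^e}$. Then $S$ contains $\ker\Tr_e$, so $f=f_0\circ\Tr_e$ for an additive map $f_0$ of $\F_{2^e}$ with image $R$. If $U_0\subseteq\F_{2^e}^2$ is the graph of $f_0$, then
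\begin{equation}\label{lift}
U=\{(x,y)\in F\times\F_{2^e}\mid(\Tr_e(x),y)\in U_0\}.
\end{equation}
The weight of $\langle(\tau,1)\rangle$ for $U$ equals the weight of $\langle(\Tr_e(\tau),1)\rangle$ for $U_0$. So for $U_0$ the point $\langle(1,0)\rangle$ has weight $e-r$, and every other point has weight at most one.

Suppose first that $e-r\le1$. Then $L_{U_0}$ is scattered. By Result \ref{payne}, $U_0$ is equivalent to $V_k=\{(x,x^{2^k})\mid x\in\F_{2^e}\}$ with $\gcd(k,e)=1$. The stabiliser of $V_k$ is transitive on $L_{V_k}$. Interchanging the coordinates swaps the two missed points and replaces $k$ by $-k$. Hence some map $(x,y)\mapsto(ax+by,cy)$ over $\F_{2^e}$ takes $U_0$ to the graph of $x^{2^k}$ if $e=r$, and to the graph of $x+x^{2^k}$ if $e=r+1$, for a suitable $k$. By \eqref{lift}, it is induced by the map $(x,y)\mapsto(ax+b'y,cy)$ of $F^2$, where $\Tr_e(b')=b$. We obtain Example \ref{clubs}(i) or (ii).

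Now suppose that $e-r\ge2$. Then $L_{U_0}$ is a club, and Proposition \ref{primitive}, applied over $\F_{2^e}$, gives $r\le2$. Since $r=1$ would force $e=1$, we have $r=2$ and $e\ge4$. By Lemma \ref{ratio}, we can scale so that $R=R'=\langle1,\alpha\rangle_{\F_2}$, where $\alpha^4\ne\alpha$. There is then a bilinear form $\beta$ on $R$ with
$$U=\{(x,y)\in F\times R\mid\Tr(xz)=\beta(y,z)\text{ for all }z\in R\}.$$
The weight of $\langle(\tau,1)\rangle$ is the corank of the form $\beta(y,z)+\Tr(\tau yz)$, and the map $(x,y)\mapsto(x+\tau y,y)$ replaces $\beta$ by this form. As $1,\alpha,\alpha^2$ are independent, $\Tr(\tau yz)$ runs through all symmetric forms on $R$. So $L_U$ is a club precisely when $\beta$ is not symmetric. Any two non-symmetric forms on $R$ differ by a symmetric one. Thus $U$ is determined by $\alpha$ up to equivalence, and Example \ref{clubs}(iii) is a representative.

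The same weight computations show that the maps in Example \ref{clubs} do define clubs. The statement about KM-arcs follows from Result \ref{kmclub}.
\end{proof}

\begin{corollary}\label{sqrt}
Let $h\ge20$. An $\F_2$-linear set $L_U$ of rank $h$ in $\PG(1,2^h)$ that is not scattered has at most $2^h-2^{h/2}+1$ points. Equality holds if and only if $h$ is even and $U$ is equivalent to Example \ref{clubs}(i) with $e=h/2$.
\end{corollary}
\begin{proof}
Suppose that $2<m(U)\le2^{h/2}$. Since $2^{h/2}\le2^{h-10}$, Main Theorem \ref{main1} applies. If $e\le h/3$, then \eqref{bound} gives $m(U)>\frac23\cdot2^{2h/3}>2^{h/2}$. So $e=h/2$, and the subspace $W_0$ in the proof of that theorem yields a point of weight at least $h/2$. By \eqref{count}, $m(U)=2^{h/2}$ and $L_U$ is an $h/2$-club. Main Theorem \ref{main2} completes the proof.
\end{proof}

\section{Conclusion}

An additive function on $\F_{2^h}$ that determines all but a small proportion of the directions is either one of Payne's maps or close to being linear over an intermediate field. When only one point has weight larger than one, the function is known completely, and no translation KM-arcs exist beyond the three known families.

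\paragraph{Main open problem}
Main Theorem \ref{main1} gives a necessary condition, but not a list of all sets with $m(U)\le2^{h-10}$. In Example \ref{clubs}(i) and (ii), $U$ lies between two $\F_{2^e}$-subspaces $W\subset W'$ with $W'/W\cong\F_{2^e}^2$, and $U/W$ is scattered. We do not know whether every set missing a sufficiently small proportion of the line has this form.

\paragraph{The constant}
We have not optimised the factor $2^{-10}$. For prime $h\ge5$, the smallest value of $m(U)$ above $2$ lies between $2^{h-10}$ and $2^{h-2}$, the upper bound coming from Example \ref{clubs}(iii).

\paragraph{Other fields and other arcs}
Both proofs start from the fact that a non-zero determinant over $\F_2$ equals $1$, so they do not extend to $\F_q$-linear clubs with $q>2$. They also leave open the existence problem for KM-arcs without a translation group, of which further families are known \cite{elation}.

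\end{document}
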